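# Optimizing persistence-based functions without the Lipschitz condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic subgradient descent is known to converge on persistence-based losses that are definable in an o-minimal structure and locally Lipschitz. Natural losses, such as concave powers of bar lengths or persistent entropy, are not locally Lipschitz. We remove this condition. For every continuous loss definable in a polynomially bounded structure, the loss values of a bounded run converge and its limit points are critical as soon as the steps taken tend to zero. Clipping subgradients at norm $\alpha_k^{-\mu}$, where $\alpha_k$ is the learning rate, gives this guarantee for all such losses exactly when $1/2\le\mu<1$. In an arbitrary o-minimal structure, the unclipped method with diffuse noise and $\alpha_k=k^{-\gamma}$ has the same guarantee for Hölder exponents above $1/(1+\gamma)$, and this threshold is sharp. Criticality has its usual meaning wherever the loss is Lipschitz. Elsewhere Clarke's notion has to be relaxed, as we show by an example.

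## 1 Introduction

Persistent homology summarizes a filtered simplicial complex by a persistence diagram, and losses built from such diagrams are commonly minimized by gradient methods [CILN26]. The basic guarantee is due to Carrière, Chazal, Glisse, Ike and Kannan [CCG+20, Theorem 4.2], who derive it from [DDKL20]. It concerns losses that are definable and locally Lipschitz. Along bounded runs of stochastic subgradient descent, almost surely, the loss values converge and all limit points are critical.

Later work changes the algorithm or strengthens the conclusion, but keeps the Lipschitz condition. This is the case for conservative fields [BP21], stratified gradient sampling [LCLO21], convergence of the iterates with steps $1/k$ [LS25], and convergence rates [CS26]. Normalized and clipped methods have been analyzed without a global Lipschitz bound under convexity or weak convexity [MJ21, ZZZ23], and clipping at a level of order $\alpha_k^{-1/2}$ appears in [MJ21]. Finite weakly convex functions are, however, still locally Lipschitz. Burke and Lin [BL21] allow locally unbounded gradients, for gradient sampling on directionally Lipschitz functions. That class does not contain $|s|^{1/2}+t$.

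The condition matters for persistence. A penalty such as $\sum_i(d_i-b_i)^{1/2}$ has infinite slope where a point of the diagram reaches the diagonal, which is where the penalty is meant to send it. The argument of [DDKL20] needs bounded subgradients and does not apply there.

**Contributions and organization of the article.** After recalling the setting (Section 2), we construct smooth test functions whose gradients have bounded inner product with all subgradients of the loss, however large (Section 3). One of them is strongly convex in the direction of every large subgradient, which limits the total effect of large steps. We deduce three results (Section 4).

- In polynomially bounded structures, local Lipschitz continuity can be replaced by continuity on every run whose steps tend to zero.
- With clipping, continuity suffices under the remaining assumptions of [CCG+20], with no further condition on the run or on the noise.
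- In arbitrary o-minimal structures, Hölder continuity suffices under a growth condition on the subgradients or, above a sharp exponent, under diffuse noise. This result contains [CCG+20, Theorem 4.2].

Section 5 proves sharpness. The longer proofs are in the Appendix.

Our construction is modeled on the extension of tangent Lipschitz vector fields, and on the bounds for logarithmic derivatives, in the theory of Lipschitz stratifications [Mos85, Par94, NV16, HY18]. That theory was brought to subgradient methods in [LS25, CS26]. We need gradient fields, and we give a direct construction. Testing subgradient sequences against smooth functions appears in [BPR20], and our final argument with limit curves follows [BHS05, DDKL20].

## 2 Filtrations and functions of persistence

We use the framework of [CCG+20]. Let $K$ be a finite simplicial complex. Its filtrations form the convex cone $\mathrm{Filt}_K\subset\mathbb R^{|K|}$ of vectors that are nondecreasing for the inclusion of simplices. The persistence map $\mathrm{Pers}$ sends a filtration to its diagram, diagonal points included, written as a vector of $\mathbb R^{|K|}$. This map is semi-algebraic.

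A *function of persistence* $E$ is a function of that vector which does not depend on the order of the points. Given an open set $A\subseteq\mathbb R^d$ and a parametrized family $\Phi:A\to\mathrm{Filt}_K$, the loss is
$$L=E\circ\mathrm{Pers}\circ\Phi .$$
It is definable whenever $E$ and $\Phi$ are.

**Lemma 2.1.** *If $E$ and $\Phi$ are continuous, so is $L$. If they are locally Hölder with exponents $\beta_1$ and $\beta_2$, then $L$ is locally $\beta_1\beta_2$-Hölder.*

*Proof.* Each total order on the simplices that extends inclusion defines a closed convex cone of filtrations that are nondecreasing for it. These finitely many cones cover $\mathrm{Filt}_K$. On each cone a single pairing computes the diagram, so $E\circ\mathrm{Pers}$ is $E$ composed with a fixed permutation. Both claims follow, since a segment meets each cone in a segment. ∎

## 3 Test functions and critical points

### 3.1 Background on o-minimal geometry

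We freely use $C^2$ cell decomposition, definable choice, uniform finiteness and triangulation [Cos00, DM96]. A structure is *polynomially bounded* if each definable function of one variable is eventually bounded by a power. Semi-algebraic sets and globally subanalytic sets are examples.

In a polynomially bounded structure the Łojasiewicz inequalities hold. A continuous definable function on a compact set is Hölder. A continuous definable function on a bounded open set is at most a constant times a negative power of the distance to the boundary.

From now on $L:A\to\mathbb R$ is continuous and definable. We write $\partial L$ for its Clarke subdifferential, that is, the closed convex hull of the sums of a limiting subgradient and a horizon subgradient [BDLS07]. At points near which $L$ is Lipschitz, this is the subdifferential used in [CCG+20]. In general it may be unbounded.

Fix a finite union of closed balls $X\subset A$. By the *projection formula* [BDLS07, Corollary 9], $X$ has a finite partition $\mathcal S$ into $C^2$ cells, on each of which $L$ is $C^2$, such that
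$$\langle y,w\rangle=dL_x(w)\qquad(x\in S\in\mathcal S,\ w\in T_xS,\ y\in\partial L(x)).\tag{1}$$
Here $dL$ denotes the differential along the cell.

Suppose that $L$ is $\beta$-Hölder on $X$. Call $\theta$ *admissible* if it is rational with $1-\beta<\theta<1$, or if $\theta=1$ and the structure is polynomially bounded. Let $C^{1,\theta}$ be the space of $C^1$ functions on $\mathbb R^d$ whose gradient has finite Hölder seminorm $[\,\cdot\,]_\theta$.

### 3.2 Test functions

**Proposition 3.1.** *Let $\theta$ be admissible. There are a partition of $X$ into definable $C^2$ manifolds $M_1,\dots,M_N$, on each of which $L$ is $C^2$, and a countable family $\mathcal V\subset C^{1,\theta}$ with the following properties. Write $\nabla_ML(x)$ for the gradient of $L$ along the manifold containing $x$.*

*(a) For $V\in\mathcal V$, the function $\Gamma_V=\langle\nabla V,\nabla_ML\rangle$ is continuous on $X$, and $\langle\nabla V(x),y\rangle=\Gamma_V(x)$ for all $x\in X$ and $y\in\partial L(x)$.*

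*(b) $\mathcal V$ separates the points of $X$.*

*(c) For each $x\in M_i$, some $V\in\mathcal V$ equals $L$ on a neighborhood of $x$ in $M_i$.*

**Proposition 3.2.** *Assume that the structure is polynomially bounded. There are a $C^1$ function $U$ on $\mathbb R^d$ and a constant $C$ such that the following hold for $x\in X$ and $|h|\le1$, where*
$$R(x,h)=U(x+h)-U(x)-\langle\nabla U(x),h\rangle .$$

*(a) $|\langle\nabla U(x),y\rangle|\le C$ for all $y\in\partial L(x)$.*

*(b) $R(x,h)\ge-C|h|^2$.*

*(c) For every $\Lambda>0$ there is $\delta>0$, independent of $x$, such that $R(x,h)\ge\Lambda|h|^2$ whenever $|h|\le\delta$ and $|h+ay|\le a|y|/4$ for some $a>0$ and some $y\in\partial L(x)$ with $|y|\ge1/\delta$.*

*Proofs.* See Appendices A and B. ∎

For $L(s)=|s|^\beta$, the model for $U$ near $0$ is $\frac12s^2\log(1/|s|)$.

### 3.3 Critical points

**Definition 3.3.** A point $x\in A$ is *$\theta$-critical* if there is no $W\in C^{1,\theta}$ such that $\langle\nabla W(z),y\rangle\ge1$ for all $z$ near $x$ and all $y\in\partial L(z)$. It is *critical* if it is $1$-critical.

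By a cutoff, only the regularity of $W$ near $x$ matters. So $\theta$-critical points are critical.

**Proposition 3.4.** *(i) If $0\in\partial L(x)$, then $x$ is $\theta$-critical. If $L$ is Lipschitz near $x$ and $x$ is critical, then $0\in\partial L(x)$.*

*(ii) For admissible $\theta$, the $\theta$-critical points in the interior of $X$ belong to $Z=\{x\in X:\nabla_ML(x)=0\}$, and $L(Z)$ is finite.*

*Proof.* The first claim is immediate. If $L$ is Lipschitz near $x$ and $0\notin\partial L(x)$, separation and upper semicontinuity of $\partial L$ give a linear $W$.

If $x\notin Z$, the function $V$ of Proposition 3.1(c) has $\Gamma_V(x)=|\nabla_ML(x)|^2>0$. By (a), a multiple of $V$ serves as $W$. Finally, $L$ is constant on each cell of a $C^1$ cell decomposition of $Z\cap M_i$. ∎

## 4 Minimization of non-Lipschitz functions of persistence

### 4.1 Stochastic gradient descent

Consider the iteration
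$$x_{k+1}=x_k-a_ky_k-\alpha_k\zeta_k,\qquad y_k\in\partial L(x_k),\quad 0\le a_k\le\alpha_k,\tag{2}$$
which we assume to be well defined. The numbers $a_k$ may be random. The choice $a_k=\alpha_k$ is the method of [CCG+20]. *Clipping with exponent $\mu\ge0$* truncates the norm of $y_k$ at $\alpha_k^{-\mu}$, which amounts to
$$a_k=\min\{\alpha_k,\ \alpha_k^{1-\mu}/|y_k|\}.$$

Let $(\mathcal F_k)$ be a filtration for which $x_k$ and $\zeta_{k-1}$ are $\mathcal F_k$-measurable. We keep the three assumptions of [CCG+20].

1. $\alpha_k\ge0$, $\sum\alpha_k=\infty$ and $\sum\alpha_k^2<\infty$.
2. Almost surely, the iterates stay in a compact subset of $A$.
3. $\mathbb E[\zeta_k\mid\mathcal F_k]=0$ and $\mathbb E[|\zeta_k|^2\mid\mathcal F_k]\le v(x_k)$, where $v$ is bounded on compact sets.

**Theorem 4.1.** *Let $L=E\circ\mathrm{Pers}\circ\Phi$ be continuous and definable in a polynomially bounded o-minimal structure. Under Assumptions 1–3, almost surely on the event*
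$$a_k|y_k|\to0,\qquad\sum_k\big(a_k+a_k^2|y_k|^2\big)=\infty,$$
*the sequence $L(x_k)$ converges and every limit point of $(x_k)$ is critical.*

*Proof.* See Appendix C. ∎

**Corollary 4.2.** *For such a loss, under Assumptions 1–3, the same conclusion holds*

*(i) without clipping, almost surely on the event $x_{k+1}-x_k\to0$;*

*(ii) with clipping of exponent $\mu\in[1/2,1)$, almost surely.*

*Proof.* For (i), $\alpha_k\zeta_k\to0$ almost surely (Appendix C.2), so $\alpha_ky_k\to0$ on this event. For (ii), $a_k|y_k|\le\alpha_k^{1-\mu}\to0$. Once $\alpha_k\le1$, we also have $a_k+a_k^2|y_k|^2\ge\min\{\alpha_k,\alpha_k^{2-2\mu}\}=\alpha_k$. ∎

If $L$ is locally Lipschitz, the clipping in (ii) acts only finitely many times.

We turn to arbitrary structures. Call the noise *diffuse* if $y_k$ is $\mathcal F_k$-measurable and, given $\mathcal F_k$, the vector $\zeta_k$ has a density at most $\prod_{i=1}^d\varrho(z_i)$, for a fixed bounded integrable function $\varrho$. Independent noise with a fixed nondegenerate Gaussian or uniform law is an example.

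**Theorem 4.3.** *Let $L=E\circ\mathrm{Pers}\circ\Phi$ be locally $\beta$-Hölder, with $0<\beta<1$, and definable in any o-minimal structure. Take $a_k=\alpha_k$ and make Assumptions 1–3. Then $L(x_k)$ converges and every limit point of $(x_k)$ is $\theta$-critical, for some admissible $\theta<1$,*

*(i) almost surely on the event $\sup_k\alpha_k|y_k|^p<\infty$, for any $p>2$;*

*(ii) almost surely, if the noise is diffuse, $(\alpha_k)$ is nonincreasing, $\beta>1/2$ and $\sum\alpha_k^{\beta/(1-\beta)}<\infty$.*

*Proof.* See Appendix C. ∎

For a locally Lipschitz loss the $y_k$ are bounded, so (i) and Proposition 3.4(i) give back [CCG+20, Theorem 4.2]. The summability condition in (ii) follows from Assumption 1 when $\beta\ge2/3$. For $\alpha_k=k^{-\gamma}$ with $1/2<\gamma\le1$, it reads $\beta>1/(1+\gamma)$.

### 4.2 Examples of non-Lipschitz losses

**Concave total persistence.** Let $E(D)=\sum_i|d_i-b_i|^\beta$ with $\beta\in(0,1)$ rational. For the lower-star filtration of a path with vertex values $(-1,0,s)$, the loss is $\max(-s,0)^\beta$ near $s=0$, so it is not Lipschitz. Corollary 4.2 applies to $E$ with any continuous semi-algebraic $\Phi$, including the Vietoris–Rips and lower-star filtrations.

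**Non-Lipschitz filtrations.** The Rips filtration of the dissimilarities $|x_i-x_j|^{1/2}$ is continuous and semi-algebraic, but not Lipschitz where two points meet. Corollary 4.2 applies to it with any continuous semi-algebraic $E$, such as the bottleneck distance to a target.

**Persistent entropy** [AGS20]. Let $E(D)=-\sum_ip_i\log p_i$, where $p_i=|d_i-b_i|/\sum_j|d_j-b_j|$. Where the denominator is positive, $E$ is definable in the real exponential field and locally $\beta$-Hölder for every $\beta<1$. It is not locally Lipschitz. For a locally Lipschitz semi-algebraic $\Phi$ and diffuse noise, Theorem 4.3(ii) applies with every nonincreasing learning rate satisfying Assumption 1.

## 5 Illustrations of sharpness

Every function is a persistence-based loss: take $K$ to be a vertex, $\Phi=L$, and $E$ the identity. All losses below are continuous and semi-algebraic, and all runs satisfy Assumptions 1–3. They start at a sufficiently large index $k_0$. The first three have no noise.

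**Clipping with $\mu\ge1$, or no clipping, can fail.** Let $L(s)=|s|^{1/2}$, so that $\partial L(0)=\mathbb R$, and start at $0$. If $s_k=0$, take $\alpha_k=1/k$ and $y_k=-k$, so that $s_{k+1}=1$. If $s_k>0$, take $\alpha_k=\min\{1/k,2s_k^{3/2}\}$.

The iterates repeatedly descend from $1$ to $0$ in finitely many steps. Each descent contributes at least $1/\sqrt2$ to $\sum\alpha_k$, since $L'\le1/\sqrt2$ on $[1/2,1]$. All steps have length at most $1$, so none is clipped. The sequence $L(s_k)$ does not converge.

**Clipping with $\mu<1/2$ can fail.** Let $\alpha_k=1/k$ and $\eta_k=k^{\mu-1}$. Choose a rational $\beta\in(0,1)$ with $(1-\mu)(2-\beta)>1$, and let $L(s,t)=|s|^\beta+t$. Start at the origin, and select $y_k=(k,1)$ whenever $s_k=0$.

Steps have length at most $\eta_k$. When $\eta_k<|s_k|\le2\eta_k$, the step reduces $|s_k|$ by at least $1/(2k)\ge2(\eta_k-\eta_{k+1})$. By induction, $|s_k|\le2\eta_k$. Hence $a_k\le\eta_k/|y_k|=O(\eta_k^{2-\beta})$, which is summable. The iterates converge, although $W(s,t)=t$ shows that $L$ has no critical point.

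**Limit points need not be Clarke critical.** Let
$$L(s,t)=\big(|s|-t_+^{3/2}\big)_+^{1/2}+t .$$
Each Fréchet subgradient $(u,u')$ at $(s,t)$ satisfies $|u'-1|\le\frac32t_+^{1/2}|u|$. At the origin, limiting subgradients therefore have $u'=1$ and horizon subgradients have $u'=0$. Thus $0\notin\partial L(0,0)$.

Put $\sigma_k=k^{-2/3}$ and $s_k=(-1)^k\sigma_k$. For $t_k=p\sigma_k$ with $p\in[1,2]$, the gradient step with
$$\alpha_k=2(\sigma_k+\sigma_{k+1})(\sigma_k-t_k^{3/2})^{1/2}=(4+o(1))/k$$
sends $s_k$ to $s_{k+1}$ and gives $t_{k+1}=t_k+(3\sqrt p-4+o(1))/k$. Since $\sigma_k-\sigma_{k+1}=o(1/k)$, the image of $[\sigma_k,2\sigma_k]$ under the continuous map $t_k\mapsto t_{k+1}$ contains $[\sigma_{k+1},2\sigma_{k+1}]$.

By compactness, some initial value gives $t_k\in[\sigma_k,2\sigma_k]$ for all $k$. This run converges to the origin. Its steps are $O(k^{-2/3})$, so none is clipped when $\mu\ge1/2$. Hence Corollary 4.2 would be false with "$0\in\partial L$" in place of "critical".

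**The exponent $1/(1+\gamma)$ is sharp.** Let $\gamma\in(1/2,1]$ be rational, $\alpha_k=k^{-\gamma}$, $\beta=1/(1+\gamma)$ and $\kappa=1+1/\gamma\in[2,3)$. Set
$$L(s,t)=|s|+|t|+(|t|^\kappa-|s|)_+/|t|,$$
where the last term is $0$ for $t=0$. This term is locally Lipschitz in $t$, and its increments in $s$ are at most $\min\{|\Delta s|/|t|,|t|^{\kappa-1}\}\le|\Delta s|^\beta$. So $L$ is locally $\beta$-Hölder.

At smooth points with $|t|\le1$, the derivative $\partial_tL$ has the sign of $t$ and modulus in $[1,4]$. The derivative $\partial_sL$ equals $\operatorname{sign}s$ outside $H=\{|s|<|t|^\kappa\}$, and it has modulus $1/|t|-1$ in $H$.

Start at $(\alpha_{k_0},\alpha_{k_0})$ and write $(\tilde s,\tilde t)=x_k-\alpha_ky_k$. Draw the two noise coordinates independently and uniformly:

- the first from $[-6,6]$ if $|\tilde s|\le4\alpha_k$, and from $[-\frac12,\frac12]$ otherwise;
- the second from $\{5\le|z|\le6\}$ if $|\tilde t|\le4\alpha_k$, and from $[-\frac12,\frac12]$ otherwise.

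This noise is diffuse. By induction, $\alpha_k\le|t_{k+1}|\le11\alpha_{k+1}$. If $x_k\in H$, then $1/13\le|s_{k+1}|\le2$. Otherwise $|s_{k+1}|\le\max\{10\alpha_k,|s_k|-\alpha_k/2\}$. So the run is bounded.

Suppose that $H$ is visited only finitely often. Then eventually $|\tilde s|\le4\alpha_k$ at least once in every $30$ steps. At each such time, $x_{k+1}\in H$ with conditional probability at least $\alpha_k^{\kappa-1}/6=1/(6k)$. By the conditional Borel–Cantelli lemma, the supposition has probability zero. Almost surely there is therefore a limit point $(s,0)$ with $s\ne0$, and it is not critical.

## 6 Conclusion

For semi-algebraic and globally subanalytic losses, the Lipschitz condition of [CCG+20] is needed only to make the steps vanish and to express criticality in Clarke's form. Clipping at $\alpha_k^{-1/2}$ makes the steps vanish without stalling the method.

Two questions are not settled here. We do not know whether Theorem 4.1 holds in every o-minimal structure. We also do not prove that the whole sequence of iterates converges, although this follows when the critical points are isolated, since the limit set is connected.

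## Appendix A. Proof of Proposition 3.1

We write $\lesssim$, $\asymp$ and $O(\cdot)$ for bounds whose constants depend only on the fixed definable data and on $\theta$. After decreasing $\beta$ slightly, we may assume that it is rational. Fix a point $o$ at distance at least $1$ from $X$.

We remove manifolds from $X\cup\{o\}$ one at a time, recording on the remaining set the constraints that each of them imposes on a gradient. We then build the test functions in the reverse order.

### A.1 Tame gauges

A *gauge* on a definable set $F$ is a definable family of seminorms $q_x:\mathbb R^d\to[0,\infty]$, $x\in F$. A *family of arcs* is a definable family of $C^1$ maps $\gamma:I\to F$ with $|\gamma'|\lesssim1$, where $I$ is an open interval of varying length $\ell\le1$. The gauge is *tame* if, uniformly in each family of arcs,
$$\inf_I q_\gamma(\gamma')\lesssim\ell^{-\theta}.$$

Given finitely many definable functions and conditions, each $I$ splits into a bounded number of points and intervals such that, on each interval, the conditions have constant truth value and the functions are identically infinite or $C^1$ and monotone. To *shrink* $I$ is to replace it definably by such an interval, of length $\asymp\ell$. In particular, to bound the infimum of a sum we may assume that one term dominates throughout. So finite sums of tame gauges are tame.

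**Lemma A.1.** *Let $\tau:I\to\mathbb R^n$ be a definable family of $C^1$ maps.*

*(i) After shrinking, $|\tau'|\lesssim\ell^{-1}\operatorname{diam}\tau(I)$ throughout, where $I$ is the original interval.*

*(ii) If $0<|\tau|\lesssim\ell$, then $\inf_I|\tau'|/|\tau|^\theta\lesssim\ell^{-\theta}$.*

*Proof.* Shrink so that one coordinate $h$ of $\tau$ satisfies $|\tau'|\lesssim|h'|$, with $h$ and $h'$ of constant sign and $|h'|$ monotone. Then (i) holds on the half of the interval where $|h'|$ is smaller.

For (ii) we may assume $h>0$. If $\theta<1$, apply the mean value theorem to $h^{1-\theta}$. If $\theta=1$, put $\lambda=\ell\inf|h'|/h$. The ratio $\omega\ge1$ of the values of $h$ at the two trisection points of the interval is at least $e^{\lambda/3}$. If $\lambda$ were unbounded in the family, $\lambda_0\mapsto\inf\{\omega:\lambda\ge\lambda_0\}$ would be a finite definable function that is at least $e^{\lambda_0/3}$. This contradicts polynomial boundedness. ∎

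We now define the initial gauge. Each cell $S\in\mathcal S$ is a graph over an open subset of a coordinate plane. So $L|_S$ extends to a definable $C^1$ function $L_S$ on an open cylinder $O_S\supset S$. Put $\xi_S=L-L_S$, and fix a rational $\varepsilon\in(0,1)$ with $\beta(1-\varepsilon)\ge1-\theta$. For $w$ tangent to the cell of $\mathcal S$ containing $x$, set
$$q_x(w)=|dL(w)|+\sum_{S:\,x\in O_S}\frac{|d\xi_S(w)|}{(1+|\nabla L_S(x)|)\,|\xi_S(x)|^\varepsilon},\tag{3}$$
with $0/0=0$ and $c/0=\infty$ for $c>0$. For other $w$ set $q_x(w)=\infty$. Put $q_o=0$.

This gauge is tame. Shrink an arc so that it lies in one cell and $|(L\circ\gamma)'|\lesssim\ell^{\beta-1}$, which bounds the first term. For the term of $S$, shrink so that the arc avoids $O_S$, or lies in $O_S$ with one of the following holding throughout.

- If $\xi_S=0$, the term vanishes.
- If $|\xi_S|\ge\ell^\beta$, the term is $\lesssim\ell^{\beta-1-\beta\varepsilon}\le\ell^{-\theta}$.
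- If $0<|\xi_S|<\ell^\beta$, the mean value theorem for $|\xi_S\circ\gamma|^{1-\varepsilon}$ gives the same bound for its infimum.

### A.2 Removing one manifold

For a manifold $M$, let $P_x$ be the orthogonal projection onto $T_xM$. Let $P_x^\perp=\mathrm{Id}-P_x$, and let $D_vP$ be the derivative of $P$ in a tangent direction $v$.

**Lemma A.2.** *Let $\{o\}\subsetneq F\subseteq X\cup\{o\}$ be compact and definable, with a tame gauge $q$. There is a definable $C^2$ manifold $M\subseteq F\setminus\{o\}$, open in $F$ and locally contained in a cell of $\mathcal S$, with the following properties. Put $F'=F\setminus M$ and $r=\operatorname{dist}(\cdot,F')$.*

*(M1) For some $c\in(0,1)$, any $x,x'\in M$ with $|x-x'|\le c\,r(x)$ are joined in $M$ by a $C^1$ path of length $\lesssim|x-x'|$ on which $r\asymp r(x)$.*

*(M2) For $v\in T_xM$, we have $\|D_vP\|\lesssim|v|/r(x)$ and $q_x(v)\lesssim|v|\,r(x)^{-\theta}$.*

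*(M3) For $x\in M$ define*
$$p_x(w)=q_x(P_xw)+r(x)^{1-\theta}\|D_{P_xw}P\|+r(x)^{-\theta}|P_x^\perp w|.$$
*Then the following gauge on $F'$ is tame, where $\sup\emptyset=0$:*
$$q'_z(w)=q_z(w)+\sup\{p_x(w):x\in M,\ |x-z|=r(x)\}.$$

*The choices can be made so that repeating the construction reaches $\{o\}$ in finitely many steps.*

*Proof.* Let $m=\dim(F\setminus\{o\})$. Up to a set of smaller dimension, $F\setminus\{o\}$ is a finite disjoint union of graphs of definable $C^2$ maps with bounded derivative, over open subsets of coordinate $m$-planes [KP06]. Let $\Psi:\Omega\to G$ parametrize one of these graphs. If $m=0$, take $M=G$, a point, for which (M1) and (M2) are trivial.

If $m>0$, we use the monotonicity argument of the Yomdin–Gromov lemma [Gro87]. For each coordinate direction $e_l$, consider the function $\lambda=q_\Psi(\partial_l\Psi)$, and the absolute values $\lambda$ of the entries of $\partial_l(P\circ\Psi)$. On a segment of length $\ell\le1$ parallel to $e_l$, the first has infimum $\lesssim\ell^{-\theta}$ by tameness. The others have infimum $\lesssim\ell^{-1}$ by the mean value theorem.

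Decompose $\Omega$ into cells so that, on each open cell, each $\lambda$ is monotone in its own direction. We also require the image of each open cell to lie in a cell of $\mathcal S$ and to avoid the closure of $F\setminus G$. This is possible because that closure meets $G$ in dimension less than $m$. Let $\Omega'$ be the union of the open cells and let $M=\Psi(\Omega')$, which is open in $F$.

For $s\in\Omega'$, the open ball of radius $\rho=\operatorname{dist}(s,\mathbb R^m\setminus\Omega')$ about $s$ lies in one cell. Along a radius ending outside $\Omega'$, the map $\Psi$ tends to a point of $F'$. Hence $r(\Psi(s))\lesssim\rho$. Lifting segments in this ball gives (M1). By monotonicity, $\lambda(s)$ is the infimum of $\lambda$ on one of the two radii parallel to $e_l$. This gives (M2) for the vectors $\partial_l\Psi$, and then for all tangent vectors by subadditivity. In particular,
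$$p_x(w)\lesssim|w|\,r(x)^{-\theta}\qquad(w\in\mathbb R^d).\tag{4}$$

For (M3) it suffices to treat the supremum. Given a family of arcs in $F'$, consider the definable family of pairs $(\gamma,\lambda)$, with $\lambda>0$, such that the supremum at $(\gamma,\gamma')$ exceeds $\lambda$ on all of $I$. We must show that $\lambda\lesssim\ell^{-\theta}$.

Choose definably $x(t)\in M$ such that $p_{x(t)}(\gamma'(t))>\lambda$ and $\tau=x-\gamma$ satisfies $|\tau|=r(x)$. If $|\tau|\ge\ell$ somewhere, (4) gives the claim. Otherwise, shrink so that $x$ is $C^1$ and, by Lemma A.1(i), $|\tau'|\lesssim1$. The maps $x$ then form a family of arcs in $F$. Since $\gamma'=x'-\tau'$ and $x'$ is tangent to $M$,
$$\lambda\lesssim q_x(x')+\ell^{1-\theta}\|(P\circ x)'\|+|\tau'|/|\tau|^\theta .$$
Shrink so that one term dominates. Its infimum is $\lesssim\ell^{-\theta}$, by tameness of $q$, Lemma A.1(i) or Lemma A.1(ii), respectively.

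Finally, $F'\setminus\{o\}$ consists of the remaining graphs and a set of dimension less than $m$. So the dimension drops after finitely many steps. ∎

Starting from (3), we obtain compact sets
$$\{o\}=F_0\subset F_1\subset\dots\subset F_N=X\cup\{o\},$$
manifolds $M_i=F_i\setminus F_{i-1}$, and gauges $q^i$ on $F_i$. Here $q^N$ is (3) and $q^{i-1}=(q^i)'$. From now on, $P_x$ and the word *tangent* refer to the manifold $M_i$ containing $x$, with $P_o=0$.

Integrating (M2) along the paths of (M1) gives
$$|P_x^\perp(x'-x)|\lesssim|x'-x|^2/r(x)\qquad(x,x'\in M).\tag{5}$$
For $|x'-x|>c\,r(x)$ this inequality is trivial.

### A.3 Making a gradient tangent

**Lemma A.3.** *Let $M,F,F',r$ be as in Lemma A.2. Let $u=\nabla V+\nabla Q$, where $[\nabla V]_\theta\le H$ and $Q$ is $C^2$ near $M$. Suppose that on $M$*
$$|P^\perp u|\le Hr^\theta,\qquad\|D_{Pu}P\|\le Hr^{\theta-1},\qquad\|P^\perp(D^2Q)P\|\le Hr^{\theta-1}.$$
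*Then there is $W\in C^{1,\theta}$ with $[\nabla W]_\theta\lesssim H$, such that $W=0$ on $F$, $\nabla W=0$ on $F'$, and $\nabla W=P^\perp u$ on $M$.*

*Proof.* Put $n=P^\perp u$ on $M$ and $n=0$ on $F'$, so that $|n|\lesssim H$. By Whitney's extension theorem [Ste70, Chapter VI, Theorem 4], it suffices to prove, for $x,x'\in F$, that
$$|n(x)-n(x')|\lesssim H|x-x'|^\theta,\qquad|\langle n(x),x'-x\rangle|\lesssim H|x-x'|^{1+\theta}.$$
If $|x-x'|\ge c\,r(x)$, both follow from $|n|\le Hr^\theta$. Otherwise $x,x'\in M$, and the second follows from (5).

For the first, put $w=\nabla V(x)+\nabla Q$ on the path given by (M1). There $|w-u|\lesssim H|x-x'|^\theta\lesssim Hr^\theta$. The derivative of $P^\perp w$ in a unit tangent direction $v$ is $P^\perp(D^2Q)v-(D_vP)w$. By symmetry of the second fundamental form,
$$(D_vP)w=(D_{Pw}P)v+(D_vP)P^\perp w .$$
By the hypotheses and (M2), all these terms are $O(Hr^{\theta-1})$. So $P^\perp w$ varies by $O(Hr^{\theta-1}|x-x'|)=O(H|x-x'|^\theta)$ along the path. At the endpoints it differs from $n$ by $O(H|x-x'|^\theta)$. ∎

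**Lemma A.4.** *Let $\varphi$ be $C^2$ with compact support disjoint from $F_{i-1}$. There is $V\in C^{1,\theta}$ such that $V=\varphi$ on $F_i$, $\nabla V$ is tangent on $X$, and*
$$[\nabla V]_\theta+\sup_{x\in X}q^N_x(\nabla V(x))\lesssim[\nabla\varphi]_\theta .$$

*Proof.* Put $H=[\nabla\varphi]_\theta$. For $j\ge i-1$ we construct $V_j$ with gradient tangent on $F_j$ and with $[\nabla V_j]_\theta+\sup_{F_j}q^j(\nabla V_j)\lesssim H$. Start with $V_{i-1}=\varphi$.

Given $V_{j-1}$, let $u=\nabla V_{j-1}$. For $x\in M_j$, let $z$ be a nearest point of $F_{j-1}$. By the definition of $q^{j-1}$ and by (4),
$$p_x(u(x))\le q^{j-1}_z(u(z))+p_x(u(x)-u(z))\lesssim H .$$
So Lemma A.3 applies with $Q=0$. Set $V_j=V_{j-1}-W$. Its gradient is $Pu$ on $M_j$, where $q^j(Pu)\le p(u)\lesssim H$. On $F_{j-1}$ the gradient is unchanged and $q^j\le q^{j-1}$. The values on $F_j$ are unchanged. Take $V=V_N$. ∎

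*Proof of Proposition 3.1.* Let $V$ be given by Lemma A.4. Tangency and (1) give $\langle\nabla V,y\rangle=dL(\nabla V)=\Gamma_V$. Near a point $\bar x\in S\in\mathcal S$,
$$\Gamma_V=\langle\nabla L_S,\nabla V\rangle+d\xi_S(\nabla V).$$
By (3), the last term is $O(|\xi_S|^\varepsilon)$ near $\bar x$, and $\xi_S(\bar x)=0$. So $\Gamma_V$ is continuous, which proves (a).

For (b), take distinct points $x\in M_i$ and $x'\in F_i$, and let $\varphi$ be a small bump at $x$. For (c), let $\varphi$ be a local $C^2$ extension of $L|_{M_i}$. By the Lindelöf property, countably many of the resulting functions suffice. ∎

## Appendix B. Proof of Proposition 3.2

Here $\theta=1$, and we keep the sets and gauges of Appendix A. The function $U$ will be a $C^{1,1}$ function plus one term of the form $\frac12\rho^2\log(1/\rho)$ for each $M_j$, where $\rho$ is the distance to $M_j$. We first find tangent vectors that its gradient can match.

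### B.1 Logarithmic tangent vectors

**Lemma B.1.** *Let $\xi_1,\dots,\xi_n$ be positive definable $C^1$ functions on a bounded definable $C^1$ manifold $Y$. For every $x\in Y$ there is $w\in T_xY$ such that, uniformly in $x$,*
$$d\xi_i(w)=\xi_i\log(1/\xi_i)+O(\xi_i)\qquad(1\le i\le n).$$

*Proof.* Let $g=(\log\xi_i)_i$. We must bound the distance from $g(x)$ to the subspace $dg(T_xY)$. Equivalently, we must bound $\langle c,g(x)\rangle$ on
$$\Sigma=\{(c,x):|c|=1,\ c\perp dg(T_xY)\}.$$
This set is bounded, and it is definable because $dg=(d\xi_i/\xi_i)_i$. Along a piecewise $C^1$ path in $\Sigma$, the derivative of $\langle c,g(x)\rangle$ is $\langle c',g(x)\rangle$.

Triangulate the closure of $\Sigma$ compatibly with $\Sigma$. It suffices to consider one open simplex $\sigma$, mapped into $\Sigma$ by a definable map $(c,x)$ that is continuous on $\bar\sigma$. By the Łojasiewicz inequalities, $c$ is $\eta$-Hölder on $\bar\sigma$ for some $\eta>0$, and $|g(x(z))|\lesssim1+|\log\operatorname{dist}(z,\partial\sigma)|$.

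Join $z\in\sigma$ to the barycenter $b$ by $z_t=(1-t)z+tb$, so that $\operatorname{dist}(z_t,\partial\sigma)\gtrsim t$. The coordinates of $c(z_t)$ have a bounded number of monotone pieces. On $[2^{-j-1},2^{-j}]$ their variation is therefore $O(2^{-j\eta})$, while $|g|\lesssim1+j$. So the values of $\langle c,g\rangle$ at $z$ and $b$ differ by $O(\sum_j(1+j)2^{-j\eta})=O(1)$. ∎

For $x\in M_i$, choose definably a nearest point $x^1\in F_{i-1}$. Iterating gives a chain $x=x^0,x^1,\dots,x^n=o$. Put $\tau^l=x^l-x^{l+1}$. A *lift* of $x$ is a sequence of tangent vectors $w^l$ at $x^l$, with $w^n=0$, such that
$$\big|w^l-w^{l+1}-\tau^l\log(1/|\tau^l|)\big|\le C_0|\tau^l|.\tag{6}$$
Removing the first vector of a lift of $x$ gives a lift of $x^1$.

**Lemma B.2.** *For a suitable constant $C_0$, every $x\in X$ has a lift with $\|D_{w^0}P\|+|dL(w^0)|\le C_0$.*

*Proof.* Partition $X$ into finitely many cells $Y$ with the following properties. On $Y$, each $x^l$ is a $C^1$ function of $x$ with values in one manifold, and each coordinate of each $\tau^l$ has constant sign.

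Apply Lemma B.1 to the absolute values of the nonzero coordinates of the $\tau^l$, to the entries of $P_x$ increased by $2$, and to $L+1+\max_X|L|$. Put $w^l=dx^l(w)$. Then (6) holds because $s\log(|\tau|/s)\le|\tau|$ for $0<s\le|\tau|$. The other functions are bounded above and bounded away from $0$, so their derivatives along $w$ are bounded. ∎

### B.2 The logarithmic terms

Fix $j\ge1$, and let $\rho=\operatorname{dist}(\cdot,M_j)$ and $r=\operatorname{dist}(\cdot,F_{j-1})$. Consider the tube $T=\{\rho<c_1r\}$, with $c_1$ small. Each $z\in T$ has a nearest point $\pi(z)\in M_j$, which is unique by (5). By the implicit function theorem and (M2), $\pi$ is $C^1$ and $D\pi=P_\pi+O(\rho/r)$. The gradient of $\rho^2/2$ is $z-\pi(z)$.

Let $\tilde r\asymp r$ be a regularized distance: it is smooth off $F_{j-1}$, with $|\nabla\tilde r|\lesssim1$ and $\|D^2\tilde r\|\lesssim1/r$ [Ste70, Chapter VI, Theorem 2]. Let $\chi$ be a smooth cutoff equal to $1$ near $0$, with support so small that $\chi(\rho/\tilde r)=0$ when $\rho\ge c_1r/2$. Define
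$$Q_j=\tfrac12\rho^2\chi(\rho/\tilde r)\log(\tilde r/\rho)\quad\text{on }T\setminus M_j,\qquad Q_j=0\quad\text{elsewhere}.$$
On $T\setminus M_j$, the factor multiplying $\rho^2/2$ equals $\log(r/\rho)+O(1)$. Its gradient is $O(1/\rho)$ and its Hessian is $O(1/\rho^2)$. Hence, on this set,
$$\nabla Q_j=(z-\pi(z))\log(r/\rho)+O(\rho),\qquad D^2Q_j=\log(r/\rho)P_\pi^\perp+O(1).\tag{7}$$
In particular $|\nabla Q_j|\lesssim r$. The function $Q_j$ is $C^1$ on $\mathbb R^d$ and $C^2$ off $F_j$, and its gradient vanishes on $F_j$.

Given $z\in F_N$ and a scale $t>0$, set
$$d_j=t+\operatorname{dist}(z,F_j),\qquad\Lambda_j=\log(d_{j-1}/d_j)\ge0,\qquad P_j=P_{b_j},$$
where $b_j$ is a nearest point of $F_j$ to $z$. If $z\notin F_j$ we also allow $t=0$. For $t=0$, (7) gives
$$D^2Q_j(z)=\Lambda_jP_j^\perp+O(1).\tag{8}$$

**Lemma B.3.** *For $z',z''$ in the closed ball $B(z,t)$,*
$$\nabla Q_j(z')-\nabla Q_j(z'')=\Lambda_jP_j^\perp(z'-z'')+O(t).\tag{9}$$
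*Moreover, with $z\in X$ and $y\in\partial L(z)$ in the second inequality,*
$$\|P_z^\perp P_j\|\lesssim e^{-\Lambda_j},\qquad|P_jy|\lesssim1/d_{j-1}+|y|e^{-\Lambda_j}.\tag{10}$$

*Proof.* Fix a large constant $C_1$, and suppose first that $\Lambda_j\le C_1$. Then (10) is trivial. If $\operatorname{dist}(z,F_j)\le2t$, then $|\nabla Q_j|\lesssim r\lesssim t$ on the ball. Otherwise $\rho\gtrsim r$ on the ball, so $D^2Q_j=O(1)$ there. In both cases (9) holds.

Suppose now that $\Lambda_j>C_1$. The ball then lies in $T$, and $b_j=\pi(z)$. On the ball we have $r\asymp d_{j-1}$ and $P_\pi=P_j+O(e^{-\Lambda_j})$. We use that $\Lambda_je^{-\Lambda_j}$ is bounded.

If $\rho(z)>2t$, then $\rho\asymp d_j$ on the ball, and (9) follows by integrating the Hessian in (7). If $\rho(z)\le2t$, then $d_j\asymp t$ and $\rho|\log(\rho/t)|\lesssim t$ on the ball. So (7) gives $\nabla Q_j(z')=\Lambda_j(z'-\pi(z'))+O(t)$. Now (9) follows from $D\pi=P_j+O(e^{-\Lambda_j})$.

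For (10), let $v$ be a unit tangent vector at $b_j$. Let $\varphi$ be the function $\langle v,\cdot-b_j\rangle$, cut off at radius $r(b_j)/2\asymp d_{j-1}$. Then $[\nabla\varphi]_1\lesssim1/d_{j-1}$. The function $V$ of Lemma A.4 has $\nabla V(b_j)=v$, so $|\nabla V(z)-v|\lesssim e^{-\Lambda_j}$. Also $P_z^\perp\nabla V(z)=0$, and $|\langle\nabla V(z),y\rangle|\lesssim1/d_{j-1}$ by (1) and (3). This proves (10). ∎

### B.3 Construction of $U$

We construct functions $U_i$, each the sum of $Q_1+\dots+Q_i$ and a $C^{1,1}$ function, such that $\nabla U_i$ is tangent on $F_i$ and
$$q^i_x(\nabla U_i(x)-w^0)\lesssim1\quad\text{for every }x\in F_i\text{ and every lift }(w^l)\text{ of }x.\tag{11}$$
Start with $U_0=0$. Given $U_{i-1}$, put $u=\nabla U_{i-1}$. Let $x\in M_i$, $\tau=x-x^1$ and $r=|\tau|$.

Apply Lemma B.3 with $z=x^1$ and $t=r$. Since $x^1$ is a nearest point, $P_{x^1}\tau=0$. So (10) gives $|P_j\tau|\lesssim e^{-\Lambda_j}r$. Moreover $d_{i-1}=r$ and $d_0\asymp1$, so $\sum_{j<i}\Lambda_j=\log(1/r)+O(1)$. Summing (9) over $j<i$ yields
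$$u(x)-u(x^1)=\tau\log(1/r)+O(r).$$
By (6), every lift of $x$ therefore satisfies $u(x)-w^0=u(x^1)-w^1+O(r)$. By (11) at $x^1$, the definition of $q^{i-1}$, and (4),
$$p_x(u(x)-w^0)\lesssim1.\tag{12}$$

We check the three hypotheses of Lemma A.3, with $Q=\sum_{j<i}Q_j$. Since $w^0$ is tangent, (12) gives $|P^\perp u|\lesssim r$. With the lift of Lemma B.2, it also gives $\|D_{Pu}P\|\lesssim1$. Finally, apply (8) and (10) with $z=x$ and $t=0$. As $P_x^\perp P_j^\perp P_x=-P_x^\perp P_jP_x$, they give $\|P^\perp(D^2Q)P\|\lesssim1$.

Let $W$ be given by Lemma A.3, and set $U_i=U_{i-1}-W+Q_i$. The gradient is unchanged on $F_{i-1}$ and equals $Pu$ on $M_i$. On $M_i$ we have $\nabla U_i-w^0=P(u-w^0)$, so (11) follows from (12).

*Proof of Proposition 3.2.* Take $U=U_N$. By (1), (3), (11) and Lemma B.2,
$$|\langle\nabla U(x),y\rangle|\le q^N_x(\nabla U(x)-w^0)+|dL(w^0)|\lesssim1,$$
which is (a). Integrating (9) with $z=x$ and $t=|h|>0$ gives
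$$R(x,h)=\tfrac12\sum_{j=1}^N\Lambda_j|P_j^\perp h|^2+O(|h|^2),\tag{13}$$
which implies (b).

For (c), we have $d_0\ge1$ and $d_N=|h|\le\delta<1$. Let $J$ be the first index with $d_J<\sqrt\delta$. Since $\sum_{j\le J}\Lambda_j\ge\frac12\log(1/\delta)$, some $j\le J$ satisfies
$$\Lambda_j\ge\frac{\log(1/\delta)}{2N},\qquad d_{j-1}\ge\sqrt\delta .$$
By (10), $|P_jy|/|y|\lesssim\sqrt\delta+\delta^{1/(2N)}$. For small $\delta$ we thus have $|P_jy|\le|y|/4$, and hence $|P_j^\perp h|\ge a|y|/2\ge\frac25|h|$. By (13), $R(x,h)/|h|^2$ tends to infinity, uniformly, as $\delta\to0$. ∎

## Appendix C. Proofs of Theorems 4.1 and 4.3

Write $e_k=\alpha_k\zeta_k$ and $h_k=x_{k+1}-x_k$. Call a nonnegative sequence $(D_k)$ *negligible* if, for every $\varepsilon>0$,
$$\sum_{k=m}^nD_k\le\varepsilon\Big(1+\sum_{k=m}^na_k\Big)\quad\text{for all large }m\text{ and all }n\ge m.$$
Sums of negligible sequences are negligible. A sequence is negligible if it is $o(a_k)$ plus the general term of a convergent series.

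By the Lindelöf property, there is a countable family $\mathcal W\subset C^{1,\theta}$ that contains a function $W$ as in Definition 3.3 for each point that is not $\theta$-critical.

### C.1 A deterministic lemma

**Lemma C.1.** *Let $\theta$ be admissible, and let $(x_k)\subset X$ satisfy (2), with $a_k\to0$ and $\sum a_k=\infty$. Suppose that $|h_k|^{1+\theta}$ is negligible and that $\sum\langle\nabla V(x_k),e_k\rangle$ converges for every $V\in\mathcal V\cup\mathcal W$. Then $L(x_k)$ converges and every limit point is $\theta$-critical.*

*Proof.* Note that $h_k\to0$, and put $t_n=\sum_{k<n}a_k$. For $V\in\mathcal V\cup\mathcal W$, Taylor's formula gives
$$V(x_n)-V(x_m)=-\sum_{k=m}^{n-1}a_k\langle\nabla V(x_k),y_k\rangle+o(1)\tag{14}$$
as $m\to\infty$, uniformly over $n\ge m$ with $t_n-t_m\le2$.

*Limit curves.* For $V\in\mathcal V$, the inner products in (14) equal $\Gamma_V(x_k)$ and are bounded. By compactness, for each $\varepsilon>0$ finitely many members of $\mathcal V$ uniformly separate all pairs in $X$ at distance at least $\varepsilon$. So there is $\delta>0$ such that
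$$|x_n-x_m|<\varepsilon\quad\text{whenever }m\text{ is large, }n\ge m\text{ and }t_n-t_m\le\delta.\tag{15}$$
By the Arzelà–Ascoli argument, every sequence $m_j\to\infty$ has a subsequence along which
$$\max\{|x_n-z(t_n-t_{m_j})|:n\ge m_j,\ t_n-t_{m_j}\le1\}\to0$$
for some continuous curve $z:[0,1]\to X$. By (14) and continuity of $\Gamma_V$, each $V\circ z$ with $V\in\mathcal V$ is $C^1$, with derivative $-\Gamma_V\circ z$.

*Descent along limit curves.* For $V\in\mathcal V$ and $1\le i\le N$, let $I_{V,i}$ be the set of times $t$ such that $z(t)\in M_i$ and $V=L$ near $z(t)$ in $M_i$. These countably many sets cover $[0,1]$. Each has only countably many points that are isolated from the right. So for all but countably many $t$ there are times $t'\downarrow t$ along which
$$\frac{L(z(t'))-L(z(t))}{t'-t}\longrightarrow-|\nabla_ML(z(t))|^2 .$$
A continuous function whose lower right Dini derivative is nonpositive off a countable set is nonincreasing. Thus $L\circ z$ is nonincreasing.

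If $L\circ z$ is constant on an interval, then $z(t)\in Z$ for all but countably many $t$ in it. All the functions $V\circ z$ are then constant there. So $z$ is constant on that interval, with value in $Z$.

*Convergence of the values.* Suppose that $L(x_k)$ does not converge. Since $L(Z)$ is finite, we can choose $b<b'$ strictly between its lower and upper limits, with $b\notin L(Z)$. There are indices $m_j<n_j$ tending to infinity such that
$$L(x_{m_j})\le b,\qquad L(x_k)>b\ \text{ for }m_j<k\le n_j,\qquad L(x_{n_j})\ge b'.$$
Since $h_k\to0$, we have $L(x_{m_j})\to b$. By (15), $t_{n_j}-t_{m_j}$ is eventually bounded below by a positive number. A limit curve from $(m_j)$ thus satisfies $L(z(t))\ge b=L(z(0))$ for small $t$. By the previous step $z(0)\in Z$, which contradicts $b\notin L(Z)$.

*Criticality.* Since the values converge, every limit curve is constant. If $x_{m_j}\to\bar x$, the iterates with $n\ge m_j$ and $t_n-t_{m_j}\le1$ therefore converge uniformly to $\bar x$. Suppose that $\bar x$ is not $\theta$-critical. Apply (14) to a corresponding $W\in\mathcal W$, with the largest such $n$. The left side tends to $0$, while the right side is at most $-1+o(1)$. This is a contradiction. ∎

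### C.2 Proof of Theorem 4.1

Countably many sets $X$ suffice to contain every compact subset of $A$. So we may fix $X$ and work on the event that all iterates lie in it.

By Assumptions 1 and 3, $\sum\mathbb E[|e_k|^21_{x_k\in X}]<\infty$. For each $C^1$ function $V$, the series $\sum\langle\nabla V(x_k),e_k\rangle1_{x_k\in X}$ is a martingale bounded in $L^2$. Almost surely on our event, therefore, $\sum|e_k|^2<\infty$ and $\sum\langle\nabla V(x_k),e_k\rangle$ converges for all $V\in\mathcal V\cup\mathcal W\cup\{U\}$. On the event of the theorem we also have $h_k\to0$.

Fix $\Lambda$, and take $\delta$ from Proposition 3.2(c). Call $k$ *steep* if $a_k>0$, $|y_k|\ge1/\delta$ and $|e_k|\le a_k|y_k|/4$. For the other indices, $|h_k|\le\alpha_k/\delta+5|e_k|$, which is square summable. For large $k$, Proposition 3.2(b) and (c) give
$$\Lambda|h_k|^2\le R(x_k,h_k)+(\Lambda+C)|h_k|^21_{k\text{ not steep}} .$$
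By Proposition 3.2(a),
$$\sum_{k=m}^nR(x_k,h_k)\le2\max_X|U|+C\sum_{k=m}^na_k+\sum_{k=m}^n\langle\nabla U(x_k),e_k\rangle .$$
Hence, for all large $m$ and all $n\ge m$,
$$\Lambda\sum_{k=m}^n|h_k|^2\le C'\Big(1+\sum_{k=m}^na_k\Big),$$
where $C'$ does not depend on $\Lambda$. So $|h_k|^2$ is negligible.

If $\sum a_k$ were finite, then $\sum|h_k|^2$ would be finite, and so would $\sum a_k^2|y_k|^2$. This is excluded on the event of the theorem. Thus $\sum a_k=\infty$, and Lemma C.1 applies with $\theta=1$. ∎

### C.3 Proof of Theorem 4.3

Localize to $X$ as above. By Lemma C.1, it suffices to find an admissible $\theta<1$ for which $|e_k|^{1+\theta}$ and $(\alpha_k|y_k|)^{1+\theta}$ are negligible.

A series of martingale differences converges almost surely if their $s$-th absolute moments are summable for some $s\in[1,2]$ [HH80, Theorem 2.17]. So an adapted sequence $D_k\ge0$ is almost surely negligible if its conditional mean given the past is $o(\alpha_k)$ and $\sum\mathbb ED_k^s<\infty$.

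For any $\theta<1$, this applies to $D_k=|e_k|^{1+\theta}1_{x_k\in X}$ with $s=2/(1+\theta)$. Indeed, the conditional mean is $O(\alpha_k^{1+\theta})$ and $\mathbb ED_k^s=O(\alpha_k^2)$.

*Case (i).* Choose an admissible $\theta\in(1/(p-1),1)$. Then $(\alpha_k|y_k|)^{1+\theta}=O(\alpha_k^{(1-1/p)(1+\theta)})=o(\alpha_k)$.

*Case (ii).* If $\beta>2/3$, replace it by $2/3$. The summability condition then holds by Assumption 1. Put $\kappa=1/(1-\beta)\in(2,3]$, so that $\kappa-1=\beta\kappa$ and $\sum\alpha_k^{\beta\kappa}<\infty$.

Let $O$ be the open definable set of points near which $L$ is $C^1$. It has full measure in $A$. So for $k\ge2$, almost surely, $x_k\in O$ and $y_k=\nabla L(x_k)$.

On a line parallel to the $i$-th axis, the set $X\cap O\cap\{|\partial_iL|>\lambda\}$ is a union of boundedly many intervals and points. Each interval has length $\ell$ with $\lambda\ell\lesssim\ell^\beta$, that is, $\ell\lesssim\lambda^{-\kappa}$. Fubini's theorem, the density bound and $\alpha_{k-1}\ge\alpha_k$ now give
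$$\mathbb P\big(x_k\in X,\ \alpha_k|y_k|>t\mid\mathcal F_{k-1}\big)\lesssim\alpha_k^{-1}(t/\alpha_k)^{-\kappa}=(\alpha_k^\beta/t)^\kappa.\tag{16}$$
By the Borel–Cantelli lemma, $\alpha_k|y_k|\le1$ for all large $k$ on our event.

Choose a rational $\theta\in(1/2,1)$ with $\beta(1+\theta)>1$. It is admissible, and $1+\theta<\kappa<2(1+\theta)$. Put $D_k=\min\{\alpha_k|y_k|,1\}^{1+\theta}1_{x_k\in X}$. Integrating (16) gives
$$\mathbb E[D_k\mid\mathcal F_{k-1}]\lesssim\alpha_k^{\beta(1+\theta)}=o(\alpha_k),\qquad\mathbb ED_k^2\lesssim\alpha_k^{\beta\kappa}.$$
So $(D_k)$ is almost surely negligible, and therefore so is $(\alpha_k|y_k|)^{1+\theta}$. ∎
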